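\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\textbf{Quantum order by disorder up to arbitrarily high temperature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove checkerboard order at all sufficiently high temperatures for quantum bosons on $\Z^d$ ($d\ge2$) with hopping, a linear drive and a general nearest-neighbour repulsion. The criterion is classical: forbidding empty sites must lower the classical pressure by an amount that does not vanish at infinite temperature. It covers all the interactions of Mehta \cite{Mehta}, and also marginal ones for which adjacent occupied sites are not rare. For the quantum arithmetic Ising model of Huang--Komargodski--Lucas--Popov--Sulejmanpasic \cite{Huang}, we obtain a threshold coupling that is independent of the hopping and the drive. The proof is a Peierls argument for worldlines, on blocks that grow with the temperature.

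\vspace{0.5em}
\noindent\textbf{Keywords:} statistical mechanics, phase transitions, lattice bosons
\end{abstract}

\section{Introduction}

Heating a lattice system with bounded interactions eventually destroys long-range order \cite{Dobrushin,Kunsch}. With unbounded occupation numbers this can fail, because emptying one sublattice may allow the other to fluctuate so much that the total entropy increases. This \emph{entropic order} \cite{Han} is a high-temperature relative of order by disorder \cite{Villain}. Other models built to display it can be found in \cite{Han,HK,ZL}.

The basic example is the formal Hamiltonian
\begin{equation}\label{eq:basic}
H^{\cl}=\sum_x n_x+\sum_{x\sim y}f(n_x,n_y),\qquad f(m,n)=U(mn)^p,\qquad n_x\in\mathbb N_0 .
\end{equation}
Han, Huang, Komargodski, Lucas and Popov \cite{Han} predicted that it orders at high temperature when $p>1$. This was proved by Andriolo, Nguyen, Richards and Sulejmanpasic \cite{Andriolo} and by Mehta \cite{Mehta}, who allows general $f$ with
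\begin{equation}\label{eq:F4}
N(E):=\#\{m,n\ge1:\ m+n+f(m,n)\le E\}=O(E^\alpha)\quad\text{for some }\alpha<1 .
\end{equation}
Both proofs are for classical systems, and both treat a pair of adjacent occupied sites as a rare defect.

The marginal case $p=1$ is the \emph{arithmetic Ising model} of \cite{Huang}. There the checkerboard competes with a fully occupied gas whose entropy has the same leading order. Mean-field and large-flavour calculations in \cite{Huang} place the transition on $\Z^2$ at $U=1/2$, and predict that it is unaffected by the quantum terms in
\begin{equation}\label{eq:H}
H=H^{\cl}-t\sum_{x\sim y}(b_x^*b_y+b_y^*b_x)-\kappa\sum_x(b_x+b_x^*).
\end{equation}
A Peierls argument for the classical model with $p=1$ and $U\gg1$ is given in \cite{Andriolo}. We know of no proof of order for \eqref{eq:H} with $t\neq0$, for any $p$. Quantum Pirogov--Sinai theory \cite{BKU,DFF} is a low-temperature theory and does not directly apply.

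Our main result (Theorem~\ref{thm:main}) proves order for \eqref{eq:H}, with general $f$, under a condition on the classical pressure that is strictly weaker than \eqref{eq:F4}. Theorem~\ref{thm:order} bounds the order parameter from both sides in terms of the same pressure. Theorem~\ref{thm:power} applies these results to \eqref{eq:basic} for all $p>0$. In particular, the quantum arithmetic Ising model has the same threshold as the classical one, for every $t,\kappa\ge0$.

We use the contour geometry of \cite{FV}, as in \cite{Mehta}, and Dobrushin's idea of shifting the interior of a contour \cite{DobrushinShift}. The new ingredients are a bound that suppresses each quantum jump by a power of the temperature, and a way to cut out a contour at a cost smaller than the free energy of the gas it contains.

\section{Model and results}

\subsection{Lattice and configurations}

Let $d\ge2$, and let $\mathcal E^1$ and $\mathcal E^2$ be the even and odd sites of $\Z^d$. Sums over $x\sim y$ count each edge once. We put $\omega_x=\mathbf 1[n_x\ge1]$ and $\omega^\#_x=\mathbf 1[x\in\mathcal E^\#]$ for $\#\in\{1,2\}$, and $\chi_x=\omega_x^1-\omega_x^2$. A site with $n_x=0$ is \emph{vacant}, and $N_0$ denotes the number of vacant sites.

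A \emph{cell} is a set $2i+\{0,1\}^d$ with $i\in\Z^d$, and a \emph{cell region} is a finite union of cells. For finite $A\subset\Z^d$, let $\partial A$ be the set of sites of $A$ with a neighbour outside $A$, and let
\[
A^{(1)}=A\setminus(\partial A\cap\mathcal E^2),\qquad A^{(2)}=A\setminus(\partial A\cap\mathcal E^1).
\]

\subsection{Finite-volume Hamiltonians and Gibbs states}

Let $H_A^{\cl}$ and $H_A$ be the Hamiltonians \eqref{eq:basic} and \eqref{eq:H} restricted to the sites and edges of $A$. Here $b_x$ are boson annihilation operators, $n_x=b_x^*b_x$, and $t,\kappa\ge0$. The function $f:\mathbb N_0^2\to[0,\infty)$ is subject to the following assumptions.
\begin{enumerate}
\item[(A1)] \emph{Symmetry and vanishing on empty sites:} $f(m,n)=f(n,m)$ and $f(0,n)=0$.
\item[(A2)] \emph{At least marginal growth:} for some $\theta\in(0,1)$, as $E\to\infty$,
\[
\sum_{m,n\ge1:\ m+n+f(m,n)\le E}(mn)^\theta\le E^{1+\theta}(\log E)^{O(1)} .
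\]
\item[(A3)] \emph{Stability:} for some $\sigma\in(0,1)$ and $C<\infty$,
\[
2t\sqrt{mn}\le(1-\sigma)\Bigl(f(m,n)+\frac{m+n}{2d}\Bigr)+C .
\]
\end{enumerate}
Condition \eqref{eq:F4} implies (A2) with $\theta=(1-\alpha)/2$, since $mn\le E^2$ in the sum. Assumption (A3) holds for every $f$ if $2dt<1$. If $f(m,n)\ge Umn$ for some $U>0$, then (A2) and (A3) hold for every $t$.

Write $T=1/\beta$. We denote by $\langle\cdot\rangle^\#_{\Lambda,\beta}$ the Gibbs state of $H_{\Lambda^{(\#)}}$, with the remaining sites of $\Lambda$ vacant. A cube $\Lambda$ is \emph{admissible} if it is a cell region with side $kL$ for an integer $k\ge3$. The length $L=L(\beta)$ is defined in \eqref{eq:scales} and grows like a power of $\log\log T$.

The classical partition function and pressure with vacancy weight $z\ge0$ are
\[
Z_{\cl,z}(A)=\sum_{n\in\mathbb N_0^A}z^{N_0}e^{-\beta H^{\cl}_A(n)},\qquad
P_\beta(z)=\lim_{\Lambda\uparrow\Z^d}\frac{\log Z_{\cl,z}(\Lambda)}{|\Lambda|}.
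\]
Since $f\ge0$, the limit exists by subadditivity and equals the infimum over boxes. Our main result is

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and
\begin{equation}\label{eq:Delta}
\Delta:=\liminf_{\beta\to0}\,[P_\beta(1)-P_\beta(0)]>0 .
\end{equation}
There are $K=K(d)$ and a function $\epsilon(\beta)\to0$ such that, for all small $\beta$, both $\#$, every admissible $\Lambda$ and every $x\in\Lambda$,
\begin{equation}\label{eq:main}
\Bigl\langle\mathbf 1\bigl[\,|\log(1+n_x)-\omega_x^\#\log T|>(\log\log T)^K\bigr]\Bigr\rangle^\#_{\Lambda,\beta}\le\epsilon(\beta).
\end{equation}
In particular, the infinite-volume limit points of $\langle\cdot\rangle^1_{\Lambda,\beta}$ and $\langle\cdot\rangle^2_{\Lambda,\beta}$ are distinct. If \eqref{eq:F4} holds, then $\Delta=\infty$ and moreover
\begin{equation}\label{eq:perfect}
|\langle\omega_x\rangle^\#_{\Lambda,\beta}-\omega_x^\#|\le\epsilon(\beta).
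\end{equation}
\end{theorem}

For $t=\kappa=0$, \eqref{eq:perfect} is the conclusion of \cite{Mehta}, with our volumes and boundary conditions in place of those used there. Since $P_\beta(1)\ge\frac12\log T$ and $P_\beta(0)\le\frac12\log\bigl(\beta\int_0^\infty e^{-\beta E}N(E)\,dE\bigr)$, condition \eqref{eq:Delta} already holds when $\limsup N(E)/E<1$. It can also hold when $N(E)\asymp E\log E$, as Theorem~\ref{thm:power} shows.

Let $M(\beta)$ be any limit point of $\frac2{|\Lambda|}\sum_{x\in\Lambda}\chi_x\langle\omega_x\rangle^1_{\Lambda,\beta}$ along admissible cubes.

\begin{theorem}\label{thm:order}
Assume (A1)--(A3) and let $s\in(0,1]$. Then
\begin{align*}
\limsup_{\beta\to0}|M(\beta)|&\le\tfrac2s\limsup_{\beta\to0}\,[P_\beta(e^s)-P_\beta(1)],\\
\liminf_{\beta\to0}M(\beta)&\ge\tfrac2s\liminf_{\beta\to0}\,[P_\beta(1)-P_\beta(e^{-s})],
\end{align*}
where the second bound holds whenever its right-hand side is positive.
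\end{theorem}

\begin{theorem}\label{thm:power}
Let $f(m,n)=U(mn)^p$ with $U,p>0$, and assume (A3), which is automatic for $p>1/2$. There is a number $U_c(d)$, independent of $t$ and $\kappa$, such that as $\beta\to0$:
\begin{enumerate}
\item[(i)] if $p>1$, then \eqref{eq:main} and \eqref{eq:perfect} hold, and $M(\beta)\to1$;
\item[(ii)] if $p=1$ and $U>U_c$, then \eqref{eq:main} holds, and $\liminf M(\beta)>0$;
\item[(iii)] if $p=1$ and $U<U_c$, or if $p<1$, then $M(\beta)\to0$.
\end{enumerate}
Moreover, $U_c(d)=1/d$ for $d\ge3$, and $1/2\le U_c(2)\le1$.
\end{theorem}

We do not prove the predicted value $U_c(2)=1/2$, and we do not treat $U=U_c$. Part (iii) concerns the limit of the order parameter and does not assert uniqueness of the Gibbs state.

Below, $\beta$ is small, and $C,c$ are positive constants independent of $\beta$ and of the volume. The symbol $o(\cdot)$ refers to $\beta\to0$, with the same uniformity.

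\section{Contours}

\subsection{Worldlines}

Write $H_A=H_A^{\cl}-V_A$. In the occupation basis, $V_A$ is symmetric with non-negative entries. As a quadratic form, $\pm V_A$ is therefore bounded by the diagonal matrix of its row sums. The hop $(m,n)\to(m+1,n-1)$ has amplitude $t\sqrt{(m+1)n}\le t\sqrt{mn}+t\sqrt n$, so (A3) gives
\begin{equation}\label{eq:form}
\pm V_A\le(1-\sigma/2)H_A^{\cl}+C|A| .
\end{equation}
This defines $H_A$ as a form sum, with $e^{-\beta H_A}$ of trace class.

The Dyson expansion in $V_A$ has non-negative terms, and it converges by monotone convergence in a cutoff on the occupation numbers. It expresses $Z(A):=\tr e^{-\beta H_A}$ as the total mass of a measure on \emph{worldlines}. These are $\beta$-periodic paths $n(\tau)\in\mathbb N_0^A$ with finitely many jumps, weighted by $\exp(-\int_0^\beta H_A^{\cl}\,d\tau)$ times the jump amplitudes. A jump is a hop, a creation or an annihilation, and it \emph{touches} the sites whose occupation it changes.

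After normalisation, $n(\tau)$ has the law of the occupation numbers in the Gibbs state. If $\bar F$ is the time average of a function $F(n)$, the integral of $e^{\bar F}$ is $\tr e^{-\beta H_A+F}$. We write $Z(A;\mathcal B)$ for the mass of an event $\mathcal B$. Worldlines without jumps have mass $Z_\cl(A):=Z_{\cl,1}(A)$.

We use two consequences of (A1) repeatedly. First, on an event with no hop between $A_1$ and $A_2$, dropping the interaction between these sets bounds the mass by a product. Second, $Z$ is increasing in $A$ and multiplicative over non-adjacent sets. Put $Z^\#(A)=Z(A^{(\#)})$. For disjoint $A_1,A_2$, the sets $A_1^{(\#)}$ and $A_2^{(\#)}$ are non-adjacent, so
\begin{equation}\label{eq:super}
Z^\#(A_1\cup A_2)\ge Z^\#(A_1)\,Z^\#(A_2),\qquad Z^2(A)=Z^1(A+e_1).
\end{equation}
The same relations hold for $Z^\#_\cl(A)=Z_\cl(A^{(\#)})$.

\subsection{The block-lattice}

We fix the scales
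\begin{equation}\label{eq:scales}
\lambda=\log\log T,\qquad \ell=2\lceil\lambda^{2d+2}\rceil,\qquad L=\ell^{d+3},\qquad u=\lambda^{-2d}L^d .
\end{equation}
The number $u$ will be the order of the free-energy cost of a bad block. We have
\begin{equation}\label{eq:hier}
\lambda\ell L^{d-1}\le\lambda L^d/\ell\le u/\lambda,\qquad \lambda L^{d+1}=o(\log T).
\end{equation}
Partition $\Z^d$ into cubes of side $L$, called \emph{blocks}, so that the admissible cube $\Lambda$ is a union of blocks. Partition the blocks into cubes of side $\ell$, called \emph{tiles}. A \emph{brick} is a box that is a cell region and has all sides at most $L$. For blocks, adjacency and connectedness refer to the $\ell^\infty$ metric.

A \emph{window} is a cube $W$ of $3^d$ blocks. A configuration on $W$ has \emph{type} $\#$ if
\begin{equation}\label{eq:type}
\sum_{x\in W}\bigl|\log(1+n_x)-\omega_x^\#\log T\bigr|\le Lu/\sqrt\lambda .
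\end{equation}
The window of a block $Q\subset\Lambda$ is the window in $\Lambda$ that contains $Q$ and all blocks of $\Lambda$ adjacent to $Q$.

By reflection symmetry we need only study $\langle\cdot\rangle^1_{\Lambda,\beta}$. We view its worldlines as worldlines on $\Lambda$, and denote their law by $\mathbb P$. A block in $\Lambda$ is \emph{$\#$-correct} if no site of its window is touched and the configuration there has type $\#$. Blocks outside $\Lambda$ are declared $1$-correct. All other blocks are \emph{incorrect}.

\begin{lemma}\label{lem:type}
Adjacent correct blocks have the same type.
\end{lemma}

\begin{proof}
We have $Lu=o(\log T)$, so overlapping windows cannot have different types. A block of $\Lambda$ adjacent to the outside contains a vacant odd site, so it cannot have type $2$.
\end{proof}

\subsection{Contours}

Let $\mathcal I$ be the union of the windows of all incorrect blocks, and let $\bar\gamma$ be a connected component of $\mathcal I$. In each component of the complement of $\bar\gamma$, the blocks adjacent to $\bar\gamma$ form a connected set \cite[Ch.~7 and App.~B.15]{FV}. These blocks are correct, so they have a common type, which we call the \emph{label} of the component.

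\begin{definition}
A \emph{contour} $\gamma$ consists of such a set $\bar\gamma$ together with the labels. Its \emph{type} is the label of the unbounded component, and $\operatorname{int}\gamma$ is the union of the bounded components. We write $|\gamma|$ for the number of blocks in $\bar\gamma$.
\end{definition}

The common exterior of all contours is connected \cite[Ch.~7]{FV} and consists of correct blocks. By Lemma~\ref{lem:type} these blocks are $1$-correct, and so the outermost contours have type $1$. Hence every block that is not $1$-correct lies in $\bar\gamma\cup\operatorname{int}\gamma$ for some contour $\gamma$ of type $1$.

\section{Partition functions}

\subsection{Dimer estimate}

Define the \emph{height} $h_x=\log(1+n_x)$ on odd sites and $h_x=\log T-\log(1+n_x)$ on even sites. The left side of \eqref{eq:type} is $\sum|h_x|$ for $\#=1$ and $\sum|h_x-\log T|$ for $\#=2$. For neighbours $x,y$,
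\[
|h_x-h_y|=g(n_x,n_y),\qquad g(m,n):=\bigl|\log\bigl(\beta(1+m)(1+n)\bigr)\bigr| .
\]
Let $G_A$ be the sum of $|h_x-h_y|$ over the edges in $A$.

\begin{lemma}\label{lem:dimer}
Fix $\sigma'\in(0,1]$. For every cell region $A$,
\[
\sum_n\exp\Bigl(-\sigma'\beta H_A^{\cl}+\frac\theta{2d}G_A\Bigr)\le T^{|A|/2}e^{C\lambda|A|}.
\]
Without the term $G_A$, the bound holds for every set $A$ with a perfect matching.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:dimer}
\sum_{m,n\ge0}e^{-\sigma'\beta(m+n+f(m,n))+\theta g(m,n)}\le Te^{C\lambda}.
\end{equation}
The terms with $(1+m)(1+n)\le T$ contribute $O(T\log T)$, because $\theta<1$. In the other terms, $e^{\theta g}=(\beta(1+m)(1+n))^\theta$. Those with $mn=0$ contribute $O(T)$. By (A2), those with $mn\ge1$ contribute at most
\[
C\beta^{1+\theta}\int_0^\infty e^{-\sigma'\beta E}E^{1+\theta}\log^C(2+E)\,dE\le T(\log T)^C .
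\]
This proves \eqref{eq:dimer}. The last claim follows by dropping all interactions outside a matching.

The edges of a cell region are covered by $2d$ perfect matchings. For each direction $i$, the edges in direction $i$ inside cells form one. The edges in direction $i$ between cells leave only whole faces of cells uncovered. Each such face has a perfect matching since $d\ge2$, and this gives a second one. Apply H\"older's inequality over these matchings, drop the interactions outside each matching, and use \eqref{eq:dimer}.
\end{proof}

\subsection{The cost of a jump}

\begin{lemma}\label{lem:jump}
Let $A$ be a disjoint union of cell regions $A_i$ with $|A_i|\le(3L)^d$, and let $\mathcal B_i\subset\mathbb N_0^{A_i}$. Let $\mathcal B$ be the event that each $A_i$ contains a touched site or carries a configuration in $\mathcal B_i$. Then
\[
Z(A;\mathcal B)\le\prod_i\bigl(Z_\cl(A_i;\mathcal B_i)+T^{|A_i|/2-c}\bigr).
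\]
For $z\in[e^{-1},e]$, the same holds with the weight $z^{\bar N_0}$ inserted on the left and $Z_{\cl,z}$ on the right.
\end{lemma}

\begin{proof}
Consider worldlines on a cell region $Y$. Call a hop $(m,n)\to(m+1,n-1)$ \emph{heavy} if $(m+1)n>T^{3/2}$, and call all other jumps \emph{light}. Choose $\rho>1$ with $\rho(1-\sigma)\le1-\sigma/2$. Multiply the heavy amplitudes by $\rho$ and the light ones by $T^{1/4}$.

The modified matrix is still symmetric. A light hop now has amplitude at most $tT$. Creation and annihilation at $x$ contribute at most $2\kappa T^{1/4}\sqrt{n_x+1}\le\frac\sigma8n_x+CT$ to a row sum. By (A3), the row sums are therefore at most $(1-\sigma/4)H_Y^{\cl}+CT|Y|$. Lemma~\ref{lem:dimer} now shows that the integral of $e^\Phi$ is at most $T^{|Y|/2}e^{C\lambda|Y|}$, where
\[
\Phi=\tfrac14N_{\rm light}\log T+N_{\rm heavy}\log\rho+\tfrac\theta{2d}\bar G_Y
\]
and $N_{\rm light},N_{\rm heavy}$ count the jumps.

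We claim that $\Phi\ge cX\log T$, where $X$ is the number of touched sites. Let $x$ be touched. If a light jump touches $x$, that jump contributes $\frac14\log T$. Otherwise there is a heavy hop on an edge $xy$. If $x$ or $y$ is touched at least $\log T$ times, these jumps contribute at least $\log\rho\cdot\log T$. If neither is, then at all times
\[
(1+n_x)(1+n_y)\ge T^{3/2}(1+\log T)^{-2},
\]
and the edge $xy$ contributes at least $\frac13\log T$ to $\bar G_Y$. Each jump and each edge is used for boundedly many $x$, which proves the claim.

Now let $I$ be the set of indices for which $A_i$ contains a touched site, and put $Y=\bigcup_{i\in I}A_i$. No hop leaves $Y$, so the mass of $\mathcal B$ with given $I$ is at most
\[
T^{|Y|/2-c|I|}e^{C\lambda|Y|}\prod_{i\notin I}Z_\cl(A_i;\mathcal B_i).
\]
By \eqref{eq:hier}, $e^{C\lambda|A_i|}=T^{o(1)}$. Summing over $I$ gives the result. The weight $z^{\bar N_0}$ only changes $C$.
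\end{proof}

\subsection{Bulk--boundary estimates}

We omit the index $\beta$ and write $P=P(1)$. Leaving the odd sites vacant gives the lower bound in
\begin{equation}\label{eq:Prange}
\tfrac12\log T\le P\le\tfrac12\log T+C\lambda ,
\end{equation}
and Lemma~\ref{lem:dimer} gives the upper bound. For fixed $\delta>0$ we consider the condition
\begin{equation}\label{eq:gap}
P(1)-P(0)\ge\delta .
\end{equation}
When it is assumed, constants and the required smallness of $\beta$ may depend on $\delta$.

\begin{lemma}\label{lem:pressure}
Let $z\in[e^{-1},e]$. For every tile $q$ and every brick $R$,
\[
\log Z_{\cl,z}(q)\le(P(z)+C\lambda/\ell)|q|,\qquad \log Z_{\cl,z}(R)\le P(z)|R|+Cu/\lambda .
\]
Under \eqref{eq:gap}, also $\log Z_{\cl,0}(q)\le(P-\delta/2+C\lambda/\ell)|q|$.
\end{lemma}

\begin{proof}
Let $z\in[0,e]$, and put $\psi(A)=|A|^{-1}\log Z_{\cl,z}(A)-\frac12\log T$. Let $F$ be a $(d-1)$-dimensional box with even sides, so that $\psi(F)\le C\lambda$ by Lemma~\ref{lem:dimer}. Write $[k]=\{1,\dots,k\}$. We have $Z_{\cl,z}([\ell]\times F)=(v,\mathsf K^{\ell-1}v)$, where $\mathsf K$ is the symmetric transfer matrix and $\|v\|^2=Z_{\cl,z}(F)$. For even $k$, since $f\ge0$,
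\[
\|\mathsf K\|^k\le\tr\mathsf K^k\le Z_{\cl,z}([k]\times F).
\]
Hence $\psi([\ell]\times F)\le(1-1/\ell)\,\psi([k]\times F)+C\lambda/\ell$. Applying this in each direction and letting $k\to\infty$ gives
\[
\psi(q)\le(1-1/\ell)^d\bigl(P(z)-\tfrac12\log T\bigr)+C\lambda/\ell .
\]
Both tile bounds follow from \eqref{eq:Prange} and $P(z)\ge P-1$ for $z\ge e^{-1}$.

A brick splits into cubes of side $\ell$ and a cell region of at most $d\ell L^{d-1}$ sites. Apply Lemma~\ref{lem:dimer} to the latter and use \eqref{eq:hier}.
\end{proof}

\subsection{Bound on incorrect windows}

\begin{lemma}\label{lem:window}
Under \eqref{eq:gap}, every window $W$ satisfies
\[
Z_\cl(W;\text{neither type})\le e^{P|W|-cu}.
\]
\end{lemma}

\begin{proof}
There are $e^{o(u)}$ unions of tiles in $W$. The errors in the tile bounds of Lemma~\ref{lem:pressure} add up to $o(u)$. We discard two events.
\begin{enumerate}
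\item[(a)] The tiles without a vacant site have total volume greater than $u$. This event has mass at most $e^{P|W|-\delta u/2+o(u)}$.
\item[(b)] Some union $B$ of tiles has $G_B>C_1\lambda(|B|+u)$. We use Lemma~\ref{lem:dimer} and Markov's inequality on $B$, and the tile bound elsewhere. For large $C_1$, this event has mass at most $e^{P|W|-u+o(u)}$.
\end{enumerate}
We show that every remaining configuration has a type.

Since (b) fails for $B=W$, we have $G_W\le C\lambda L^d<\log T$. Since (a) fails, some site is vacant. A reflection of $W$ exchanges the two sublattices, so we may assume that this site is odd and has height $0$. No even site is then vacant, as its height would be $\log T$.

Call a tile $q$ \emph{high} if it has no vacant site or $G_q>\ell^{d+1}$. On all other tiles, $|h|\le\ell^{d+1}$. The high tiles have total volume at most $u+G_W/\ell\le2u$. The function $\phi=(|h|-\ell^{d+1})_+$ is supported on them. Let $B$ be the union of the high tiles and the tiles of $W$ adjacent to them. Then $|B|\le Cu$, and since (b) fails,
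\[
\sum_{x\sim y}|\phi_x-\phi_y|\le G_B\le C\lambda u .
\]
A set $S$ occupying at most half of a cube has at least $|S|^{1-1/d}$ boundary edges within the cube \cite{BollobasLeader}. Applying this to the level sets of $\phi$ and integrating over the level gives
\[
\sum_x\phi_x\le(2u)^{1/d}\sum_{x\sim y}|\phi_x-\phi_y|\le CLu/\lambda ,
\]
because $u^{1/d}=L/\lambda^2$. Also $\ell^{d+1}|W|\le Lu/\lambda$. Hence $\sum|h_x|\le CLu/\lambda$, and the configuration has type $1$.
\end{proof}

The next lemma allows us to refill a contour with the ordered phase.

\begin{lemma}\label{lem:fill}
Under \eqref{eq:gap}, every brick $R$ satisfies
\[
\log Z^1_\cl(R)\ge P|R|-o(u).
\]
This remains true if the occupation numbers of the odd sites are restricted to be at most $\sqrt T$.
\end{lemma}

\begin{proof}
Take $R\subset[0,L)^d$ and $W=[0,3L)^d$. By subadditivity, $Z_\cl(W)\ge e^{P|W|}$. By Lemma~\ref{lem:window} and reflection symmetry, the configurations of type $1$ have mass at least $\frac14e^{P|W|}$. Their odd occupation numbers are at most $\sqrt T$.

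Average \eqref{eq:type} over the translations $v\in(2\Z)^d\cap[0,L)^d$. For every configuration of type $1$, some $v$ satisfies
\[
\sum_{x\in\partial R+v}|h_x|\le(2/L)^d\,|\partial R|\,Lu/\sqrt\lambda=o(u).
\]
Let $S$ be the set of odd sites in $\partial R+v$. For this $v$ we have $1\le e^{o(u)}\prod_{x\in S}(1+n_x)^{-2}$. Insert this inequality, drop the interactions involving $S$ and those leaving $R+v$, and use $\sum_n(1+n)^{-2}<2$. This gives
\[
\tfrac14e^{P|W|}\le\sum_v e^{o(u)}\,2^{|\partial R|}\,Z_\cl^1(R)\,Z_\cl\bigl(W\setminus(R+v)\bigr),
\]
where $Z^1_\cl(R)$ may carry the stated restriction. The last region is a union of boundedly many bricks, so Lemma~\ref{lem:pressure} completes the proof.
\end{proof}

\section{The Peierls bound}

\subsection{$\Z_2$ symmetry and contour probabilities}

\begin{theorem}\label{thm:peierls}
Under \eqref{eq:gap}, every contour $\gamma$ of type $1$ occurs with $\mathbb P$-probability at most $e^{-cu|\gamma|}$.
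\end{theorem}

\begin{proof}
Put $k=|\gamma|$. The set $\bar\gamma$ is a union of windows of incorrect blocks, and a maximal disjoint family of these windows has at least $k/7^d$ members. We fix this family, at the cost of a factor $2^k$.

\emph{Choice of a cut.} For even $r$ with $0\le r\le L/2$, let
\[
A_r=\{x\in\Lambda:d_\infty(x,\bar\gamma)\le r\},\qquad\Sigma_r=\{x\in\Lambda:d_\infty(x,\bar\gamma)=r+1\},
\]
where $d_\infty$ is the $\ell^\infty$ distance between sites. Split $\Lambda\setminus A_r=D_1\sqcup D_2$ according to the labels. The sets $D_1$ and $D_2$ are cell regions. Since $\gamma$ has type $1$, the set $D_2$ lies at distance greater than $L$ from both $D_1$ and $\Lambda^c$.

Let $\Sigma_r'$ consist of the odd sites of $\Sigma_r\cap D_1$ and the even sites of $\Sigma_r\cap D_2$. The shells $\Sigma_r$ are disjoint, have at most $CkL^{d-1}$ sites, and lie in at most $3^dk$ correct blocks. In particular, their sites are untouched. By \eqref{eq:type}, one of the $L/4$ values $r\ge2$ satisfies
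\begin{equation}\label{eq:cut}
\sum_{x\in\Sigma_r'}\log(1+n_x)\le Cku/\sqrt\lambda .
\end{equation}
We fix $r$, at the cost of a factor $L$, and call the resulting event $\mathcal A$.

\emph{Upper bound.} No hop connects $A_r$ with its complement. Using \eqref{eq:cut}, we remove the sites of $\Sigma'_r$ as in Lemma~\ref{lem:fill}, at a cost $e^{o(u)k}$. What remains of $D_\#\cap\Lambda^{(1)}$ is contained in $D_\#^{(\#)}$.

The set $A_r$ is the disjoint union of the selected windows and at most $Ck$ bricks. Each selected window contains a touched site or has neither type. Since $T^{-c}\le e^{-u}$, Lemmas~\ref{lem:jump}, \ref{lem:pressure} and~\ref{lem:window} give
\begin{equation}\label{eq:upper}
Z(\Lambda^{(1)};\mathcal A)\le e^{P|A_r|-cuk+o(u)k}\,Z^1(D_1)\,Z^2(D_2).
\end{equation}

\emph{Lower bound.} Shift $D_2$ by $e_1$, and let $A'=\Lambda\setminus(D_1\cup(D_2+e_1))$. By \eqref{eq:super},
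\[
Z^1(\Lambda)\ge Z^1(D_1)\,Z^2(D_2)\,Z^1(A').
\]
The set $A'$ contains $A_{r-2}$. It has exactly $|A_r|/2$ even sites, because every cell region has equally many sites of each parity.

Decompose $A_{r-2}$ into at most $Ck$ bricks and apply Lemma~\ref{lem:fill}. Each remaining even site of $A'$ contributes a factor at least $T$. There are $\frac12|A_r\setminus A_{r-2}|\le CkL^{d-1}$ such sites. By \eqref{eq:super} and \eqref{eq:Prange},
\[
Z^1(A')\ge e^{P|A_{r-2}|-o(u)k}\,T^{|A_r\setminus A_{r-2}|/2}\ge e^{P|A_r|-o(u)k}.
\]
Together with \eqref{eq:upper}, this gives $\mathbb P(\mathcal A)\le e^{-cuk+o(u)k}$. The factor $2^kL$ is $e^{o(u)k}$.
\end{proof}

\subsection{Order and the order parameter}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:Delta}, condition \eqref{eq:gap} holds for some $\delta>0$ and all small $\beta$. At most $C^k$ contours with $k$ blocks contain or surround a given block. Theorem~\ref{thm:peierls} therefore shows that the block of $x$ is $1$-correct with probability at least $1-e^{-cu}$. Since $Lu\le\lambda^K$ for a suitable $K(d)$, this proves \eqref{eq:main}. The observable $\mathbf 1[n_x\ge\sqrt T]$ then distinguishes the limit points.

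Now assume \eqref{eq:F4}. Then
\[
Z_{\rm dim}:=\sum_{m,n\ge1}e^{-\beta(m+n+f(m,n))}=\beta\int_0^\infty e^{-\beta E}N(E)\,dE\le CT^\alpha ,
\]
as in \cite{Mehta}. Since $P(0)\le\frac12\log Z_{\rm dim}$, we get $\Delta=\infty$. For even sites, \eqref{eq:perfect} follows from \eqref{eq:main}.

Let $y\in\Lambda^{(1)}$ be odd, and let $x$ be a neighbour of $y$ in the same cell. Let $B$ consist of $x$ and its neighbours in $\Lambda^{(1)}$. Suppose that the block of $y$ is $1$-correct and $n_y\ge1$. Then $B$ is untouched, $n_x\ge1$, and the other odd sites of $B$ take one of $T^{o(1)}$ values. This event has mass at most $T^{\alpha+o(1)}Z(\Lambda^{(1)}\setminus B)$. On the other hand, leaving the neighbours of $x$ vacant gives $Z(\Lambda^{(1)})\ge T\,Z(\Lambda^{(1)}\setminus B)$. The event therefore has probability at most $T^{\alpha-1+o(1)}$, which proves \eqref{eq:perfect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
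Let $v_\Lambda=\E\bar N_0/|\Lambda|$ be the density of vacant sites. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\pm s\,v_\Lambda|\Lambda|\le\log\tr e^{-\beta H_\Lambda\pm sN_0}-\log Z^1(\Lambda).
\end{equation}
Lemmas~\ref{lem:jump} and~\ref{lem:pressure}, applied to the blocks of $\Lambda$, bound the first term by $(P(e^{\pm s})+o(1))|\Lambda|$. Moreover, $Z^1(\Lambda)\ge Z_\cl(\Lambda)(1+T)^{-|\partial\Lambda|}$. Hence every limit point $v$ of $v_\Lambda$ satisfies
\[
P(1)-P(e^{-s})-o(1)\le sv\le P(e^s)-P(1)+o(1).
\]
Take $v$ along the sequence that defines $M(\beta)$. Then $|M(\beta)|\le2v$, which gives the first bound. If the right side of the second bound is positive, then $\Delta>0$, since $P(0)\le P(e^{-s})$. By \eqref{eq:main}, even sites are then vacant with probability at most $\epsilon(\beta)$. Thus $M(\beta)\ge2v-2\epsilon(\beta)$.
\end{proof}

\section{Power-law interactions}

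We now prove Theorem~\ref{thm:power}. For $p>1$ we have $N(E)=O(E^{1/p}\log E)$, so (i) follows from Theorem~\ref{thm:main}.

For $p<1$, put $r=\min(2,1/p)>1$ and $s=\frac{r-1}2\log T$. Then $N(E)=O(E^r\log E)$. At temperature $2T/\sigma$, a single edge with vacancy weight $e^s$ therefore has partition function $O(T^r\log T)$. By \eqref{eq:form} and a perfect matching,
\[
\tr e^{-\beta H_\Lambda+sN_0}\le(CT^r\log T)^{|\Lambda|/2}.
\]
The classical configurations with all $n_x\le T^{r/2}$ give $Z^1(\Lambda)\ge(cT^{r/2})^{|\Lambda^{(1)}|}$. Thus \eqref{eq:jensen} yields $|M(\beta)|=O(\lambda/\log T)$.

It remains to treat $p=1$. By Theorems~\ref{thm:main} and~\ref{thm:order}, only the classical pressure is needed.

\subsection{The pressure of the gas}

Put $a=1/U$ and $b=\beta U$. The classical weight is $\exp(-b\sum n_xn_y-ab\sum n_x)$, and we define $\Psi_b(a)=P+\frac12\log b$. This function is non-increasing in $a$.

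The pressure can also be computed on tori $\TT$ of side $N=2^k$, since emptying the boundary of a box changes $\log Z_{\cl,z}$ by a surface term when $z>0$. For $z=0$ we use the substitution $n_x\to n_x+1$ in a box. Define
\[
I(\mu)=\int_{(0,\infty)^\TT}e^{-\sum_{x\sim x'}y_xy_{x'}-\mu\sum_xy_x}\,dy,\qquad
\pi(\mu)=\limsup_{N\to\infty}\frac{\log I(\mu)}{|\TT|},
\]
and $\pi_0=\lim_{\mu\downarrow0}\pi(\mu)$. We write $S_x$ for the sum of the variables at the neighbours of $x$.

\begin{lemma}\label{lem:gas}
We have $\pi_0\le0$. As $b\to0$:
\begin{enumerate}
\item[(i)] $\liminf\Psi_b(a)\ge\pi_0$ for all $a>0$, and $\Psi_b(a)\to\pi_0$ for $a>d$;
\item[(ii)] $P(1)-P(0)=\Psi_b(a)-\pi_0+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By dropping edges, it suffices to prove $\pi_0\le0$ for $d=2$. Integrating out the odd variables gives the factor $\prod_{w\text{ odd}}(\mu+S_w)^{-1}$. The odd sites lie on $N/2$ diagonals $w_j=w_0+(j,j)$. On each of them, $S_{w_j}=Y_j+Y_{j+1}$ with $Y_j=y_{w_j-e_1}+y_{w_j-e_2}$.

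Colour these diagonals alternately. For either colour, the pairs defining the $Y_j$ partition the even sites. The Cauchy--Schwarz inequality between the two colours gives $I(\mu)\le(\tr\mathsf L^N)^{N/4}$, where $\mathsf L$ is the Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel
\[
\sqrt{YY'}\,e^{-\mu(Y+Y')/2}(\mu+Y+Y')^{-2}.
\]
Schur's test with the function $Y^{-1/2}$ gives $\|\mathsf L\|\le1$. Hence $\pi(\mu)\le0$.

The classical weight is decreasing in each variable, so its sum exceeds its integral. Rescaling by $\sqrt b$ gives $\Psi_b(a)\ge\pi(a\sqrt b)$. For $a>d$, take the integral with $a-d$ in place of $a$ and write each variable as $n_x+\vartheta_x$ with $\vartheta_x\in[0,1)$. Jensen's inequality in $\vartheta$ raises the coefficient $a-d$ by $d$, so
\[
\Psi_b(a)\le\pi\bigl((a-d)\sqrt b\bigr)+O(b).
\]
This proves (i). The substitution $n_x\to n_x+1$ gives $P(0)+\frac12\log b=\Psi_b(a+2d)+O(b)$, and (ii) follows.
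\end{proof}

\subsection{The threshold}

\begin{lemma}\label{lem:limit}
If $\limsup_{b\to0}\Psi_b(a)>\pi_0$, then $\liminf_{b\to0}\Psi_b(a)>\pi_0$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_b(a)\ge\pi_0+2\delta$ along a sequence $b\to0$. Then \eqref{eq:gap} eventually holds along it. Apply the restricted form of Lemma~\ref{lem:fill} to a block $Q$, and sum over the even occupation numbers. An even site $x$ contributes $(1-e^{-w_x})^{-1}$, where $w_x=b(a+S_x)$. This factor lies between $1/w_x$ and $e^{w_x}/w_x$, and $w_x=O(\sqrt b)$ under the restriction. We obtain a cube $Q$ with
\[
\Upsilon(Q):=\sum_n\ \prod_{x\in Q\cap\mathcal E^1}(a+S_x)^{-1}\ge e^{(\pi_0+\delta)|Q|},
\]
where the sum is over the occupation numbers of the odd sites of $Q^{(1)}$.

Keep this $Q$ fixed. By Fatou's lemma, $\liminf_{b\to0}b^{|Q|/2}Z^1_\cl(Q)\ge\Upsilon(Q)$. By \eqref{eq:super}, $P\ge|Q|^{-1}\log Z_\cl^1(Q)$. Hence $\liminf\Psi_b(a)\ge\pi_0+\delta$.
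\end{proof}

Define
\[
a_c=\sup\{a:\liminf_{b\to0}\Psi_b(a)>\pi_0\},\qquad U_c=1/a_c .
\]
This definition does not involve $t$ or $\kappa$. We have $\Delta>0$ for $a<a_c$, and $\Psi_b(a)\to\pi_0$ for $a>a_c$. Lemma~\ref{lem:gas} gives $a_c\le d$. The lower bound in \eqref{eq:Prange} reads $\Psi_b(a)\ge-\frac12\log a$, so $a_c\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:power}(ii) and (iii) for $p=1$]
Let $a>a_c$, and choose $s\in(0,1]$ with $a':=a-2d(e^{2s}-1)>a_c$. By the Cauchy--Schwarz inequality on $\TT$, $P(e^s)$ is at most the pressure with weight $e^{2s}$ on the even vacant sites only. Summing over an even site $x$, this weight inserts the factor
\[
1+(e^{2s}-1)(1-e^{-w_x})\le\exp\bigl((e^{2s}-1)w_x\bigr).
\]
Up to $O(b)$ per site, these factors lower $a$ to $a'$ on the odd sites. Hence
\[
P(e^s)-P(1)\le\Psi_b(a')-\Psi_b(a)+O(b)\longrightarrow0 ,
\]
and Theorem~\ref{thm:order} gives $M(\beta)\to0$.

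Let $a<a_c$. By Theorem~\ref{thm:order}, it suffices to exclude that $P(1)-P(e^{-1})\to0$ along a sequence $b\to0$. Suppose that this happens, and consider the classical measure on $\TT$ with vacancy weight $e^{-1}$. We take $N\to\infty$ first. By Jensen's inequality, its vacancy density is at most $P(1)-P(e^{-1})$, so it tends to $0$.

Given its neighbours, $x$ is vacant with probability at least $e^{-1}(1-e^{-bS_x})$. Hence $bn_x\to0$ in probability. Also, $n_x-1$ is dominated by a geometric variable with ratio $e^{-ab}$, so $b\,\E n_x\to0$. By Jensen's inequality again, raising $a$ to $a+2d$ lowers $P(e^{-1})$ by $o(1)$. It follows that $\Psi_b(a)\le\Psi_b(a+2d)+o(1)\to\pi_0$ along the sequence. This contradicts $a<a_c$.
\end{proof}

\subsection{The threshold in dimensions $d\ge3$}

To show $a_c=d$, we use the gas as a trial state. Its invariance under opposite rescalings of the two sublattices was noted in \cite{Huang,Andriolo}.

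For $\varphi\in\mathbb R^\TT$, put $\eta_e=\varphi_x+\varphi_{x'}$ for each edge $e=xx'$. Let $\bar\varphi$ be the average of $\varphi$ over the even sites. For positive edge weights $\alpha$, let
\[
I_\alpha=\int_{0\le\bar\varphi\le1}\exp\sum_e(\alpha_e\eta_e-e^{\eta_e})\,d\varphi ,
\]
and let $\nu_\alpha$ be the corresponding probability measure. We write $I_*$ and $\nu$ when $\alpha\equiv1/2d$. The shift $\varphi\to\varphi+s\chi$ leaves $\eta$ unchanged, so $\eta$ has the same law if we fix $\varphi$ at one site instead of restricting $\bar\varphi$.

The next proof uses duplicated variables \cite{Ginibre}. Chessboard estimates are combined with the Brascamp--Lieb inequality, for a related purpose, in \cite{MP}.

\begin{lemma}\label{lem:moment}
For $d\ge3$, uniformly in $x$, $e$ and large $N$,
\[
\nu(e^{-\eta_e/2})\le C,\qquad\nu\bigl(e^{2(\varphi_x-\chi_x\bar\varphi)}\bigr)\le C .
\]
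\end{lemma}

\begin{proof}
\emph{Step 1: local sources.} If the $\alpha_e$ lie in a fixed compact subset of $(0,\infty)$, then $|\log I_\alpha|\le C|\TT|$. For the upper bound, integrate over the $\eta_e$ of a spanning tree and bound the other factors by their suprema. For the lower bound, restrict to $\varphi\in[0,1]^\TT$.

Suppose that $|\alpha_e-1/2d|\le1/10d$ and that $\alpha$ is invariant under reflections in all coordinate hyperplanes through sites. The law of $\eta$ is then reflection positive, as one sees by fixing $\varphi$ at a site of the hyperplane.

We can thus use the chessboard estimate \cite{FILS}. Tile $\TT$ by $\mathcal N$ closed cubes, with an even number in each direction, and let $F_j\ge0$ depend on the edges of the $j$th cube. Then $\nu_\alpha(\prod_jF_j)\le\prod_j\nu_\alpha(F_j^*)^{1/\mathcal N}$, where $F_j^*$ is the product of the $\mathcal N$ reflected copies of $F_j$.

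Let $J$ be a bounded function on the edges of a ball of fixed radius, with $\alpha+J\ge c>0$. Place the ball inside one cube of fixed size. The chessboard estimate and the bound on $\log I_\alpha$ give
\begin{equation}\label{eq:local}
\nu_\alpha(e^{J\cdot\eta})\le C .
\end{equation}
For a plaquette containing $e$, we have $\eta_e=\eta_{e_1}+\eta_{e_2}-\eta_{e_3}$, where $e_3$ is opposite to $e$. Average these $2d-2$ expressions together with $\eta_e$ itself. This gives $-\eta_e/2=J\cdot\eta$ with $|J|\le1/(4d-2)\le3/10d$. Hence $\nu_\alpha(e^{-\eta_e/2})\le C$.

\emph{Step 2: small sources.} Divide the edges into $d2^{d-1}$ classes according to their direction and the parities of their other coordinates. For a class $\mathcal C$, put $X=\sum_{e\in\mathcal C}\eta_e$. Take two independent samples $\eta,\eta'$ of $\nu_\alpha$, with $\alpha$ as in Step 1. Given their sum, the half-difference $\tilde\eta$ has an even density proportional to
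\[
\exp\Bigl(-\sum_e2e^{(\eta_e+\eta'_e)/2}\cosh\tilde\eta_e\Bigr)
\]
on a linear subspace.

The Brascamp--Lieb inequality \cite{BrascampLieb} states that $\operatorname{Var}F\le\E(\nabla F,(D^2V)^{-1}\nabla F)$ for a density $e^{-V}$ with $D^2V>0$. Since $\cosh\ge1$, it bounds the conditional second moment of $\sum_{\mathcal C}\tilde\eta_e$ by $\frac12\sum_{\mathcal C}e^{-(\eta_e+\eta_e')/2}$. Therefore
\[
\operatorname{Var}_{\nu_\alpha}X\le\sum_{e\in\mathcal C}\nu_\alpha(e^{-\eta_e/2})^2\le C|\mathcal C| .
\]
Apply this to $\alpha=1/2d+j\mathbf 1_{\mathcal C}$ and integrate twice in $j$. For $|j|\le1/10d$ we obtain
\[
\log\nu(e^{jX})\le|\mathcal C|\bigl(j\,\nu(\eta_e)+Cj^2\bigr).
\]
Each unit cube contains exactly one edge of $\mathcal C$. H\"older's inequality over the classes and the chessboard estimate with unit cubes now give, for some $j_0>0$,
\begin{equation}\label{eq:gauss}
\nu(e^{J\cdot\eta})\le e^{C\|J\|_2^2}\qquad\text{if }\ \sum_eJ_e=0\ \text{ and }\ \|J\|_\infty\le j_0 .
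\end{equation}

\emph{Step 3: spreading the source.} Choose an orthant uniformly at random. Starting from $x$, take $k$ independent steps, each uniform among the $d$ directions of that orthant. Choose the parity of $k$ so that the endpoint is even, and let $\xi$ be the law of the endpoint. Averaging the alternating sum of $\eta$ along the path gives
\[
\varphi_x-\chi_x\sum_v\xi(v)\varphi_v=J\cdot\eta .
\]
Negative coefficients arise only from steps after the first. A given edge is used in such a step with probability at most $\frac12\cdot\frac1d\cdot\frac1d$. Thus $J\ge-1/2d^2$, and $\frac1{2d}+\frac52J\ge\frac1{12d}$ because $d\ge3$.

For even $v,v'$, we have $\varphi_v-\varphi_{v'}=J^{v,v'}\!\cdot\eta$, where $J^{v,v'}$ is the unit electrical current from $v$ to $v'$, oriented from even to odd sites. Its entries sum to zero. Its squared $\ell^2$ norm is the effective resistance, which is bounded uniformly in $N$ for $d\ge3$ \cite[Ch.~10]{LP}.

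Let $J^v$ be the average of $J^{v,v'}$ over even $v'$, and put $J'=\chi_x\sum_v\xi(v)J^v$. Then
\[
\varphi_x-\chi_x\bar\varphi=(J+J')\cdot\eta,\qquad\|J'\|_2\le C .
\]
The $J^v$ are translates of one another, so the Cauchy--Schwarz inequality gives $\|J'\|_\infty\le C\|\xi\|_2$. This is at most $j_0/10$ for a large fixed $k$. By H\"older's inequality, \eqref{eq:local} and \eqref{eq:gauss},
\[
\nu\bigl(e^{2(J+J')\cdot\eta}\bigr)\le\nu\bigl(e^{\frac52J\cdot\eta}\bigr)^{4/5}\,\nu\bigl(e^{10J'\cdot\eta}\bigr)^{1/5}\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof that $a_c=d$ for $d\ge3$]
In $I(\mu)$, substitute $y=e^\varphi$ and keep the factor $e^{-\mu y_x}$ only at the two ends of one edge $e$. The integral over the shift $s\chi$ is then at most $C\mu^{-1}e^{-\eta_e/2}$. Hence $I(\mu)\le CI_*/\mu$, and
\[
\pi_0\le\limsup_{N\to\infty}|\TT|^{-1}\log I_* .
\]

Let $a<d$. In the classical partition function $Z_\TT$, bound the sums over even sites below by integrals over $y_x=bn_x$. For each odd site $w$, use
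\[
\sum_{n\ge0}e^{-nv}=\frac{e^{v/2}}{2\sinh(v/2)}\ge e^{v/2-v^2/24}\int_0^\infty e^{-vy_w}\,dy_w,\qquad v=ab+S_w ,
\]
where $S_w$ is now the sum of the neighbouring $y_x$. This gives
\[
b^{|\TT|/2}Z_\TT\ge\int\exp\Bigl(-\sum_{x\sim w}y_xy_w+(d-a)\sum_{x\text{ even}}y_x-\sum_{w\text{ odd}}\Bigl[ab\,y_w+\frac{(ab+S_w)^2}{24}\Bigr]\Bigr)dy .
\]
Apply Jensen's inequality with the trial law $y_x=\varrho^{\chi_x}e^{\varphi_x}$, where $\varphi$ has law $\nu$ and $\varrho>0$. For even $x$ we have $\nu(\varphi_x)=\nu(\bar\varphi)\ge0$, so $\E y_x\ge\varrho$. Lemma~\ref{lem:moment} gives $\E y_x^2\le C\varrho^2$ for even $x$ and $\E y_w\le C/\varrho$ for odd $w$. Hence
\[
\liminf_{b\to0}\Psi_b(a)\ge\pi_0+\tfrac12(d-a)\varrho-C\varrho^2 .
\]
The right side exceeds $\pi_0$ for small $\varrho$. Thus $a_c=d$, which completes the proof of Theorem~\ref{thm:power}.
\end{proof}

\end{document}
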